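\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\hat{M}}
\newcommand{\T}{\hat{T}}
\newcommand{\dnull}{\Delta_0}
\newcommand{\dhat}{\hat{\Delta}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\title{A short proof of the sharp return time estimates in some non-uniformly hyperbolic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'alint and Kom\'alovics showed that, for a class of non-uniformly hyperbolic maps, the return time to the base of the Young tower has tails of the same order as the first return time to the inducing set, with no logarithmic loss. We give a short proof of their theorem in full generality. The upper and the lower bound each come from integrating one pointwise inequality, and they have the same error term: the mean number of repeated visits of a tower column to the set where the first return time lies between $x$ and $x^{1+\delta}$. For regularly varying tails the two inequalities also give the exact constant.
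\end{abstract}

\section{Introduction}

In this paper we revisit the main theorem of B\'alint and Kom\'alovics \cite{BK}, which compares two return times of a slowly mixing hyperbolic map. That theorem is the source of their correlation bounds for falling balls, Bunimovich flowers and billiards with flat points, and of their rates in the almost sure invariance principle.

We begin with the earlier results that bear on the proof. By the work of Young \cite{Y98,Y99}, a map modeled by a tower mixes at a rate controlled by the tail of the return time $h$ to the base. In billiards $h$ is hard to compute. Markarian \cite{Mar} and Chernov and Zhang \cite{CZ05} therefore induce on a set $\M$ whose first return time $R$ can be read off from the geometry, and whose first return map has a tower with exponential tails. This arrangement is named a Chernov-Markarian-Zhang structure in \cite{BMT}. It makes $h$ a sum of a random number of values of $R$, called excursions, and tail estimates pass from $R$ to $h$ up to logarithmic factors. For particular billiards, Sz\'asz and Varj\'u \cite{SV} and Chernov and Zhang \cite{CZ08} controlled the excursions that follow a long one, which allows the logarithm to be removed from the upper bound; see also \cite[Section 3.2]{EMV} for intermittent maps. B\'alint and Kom\'alovics \cite[Theorem 5]{BK} remove it from both the upper and the lower bound, under general conditions (C1)--(C5).

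Our aim is to \textit{derive both bounds from a single first moment estimate}. Let us describe the argument and what it owes to earlier work.

\smallskip\noindent
\textit{The method.} The mean number of visits of a tower column to a set $B\subset\M$ is a fixed multiple of the measure of $B$. We apply this to the window $W_x=\{x<R\le x^{1+\delta}\}$, for an explicit $\delta>0$, and to the points of $W_x$ that soon come back to $W_x$. It follows that second visits to a window are negligible. The upper bound then needs one window, and the lower bound is a telescoping sum over boundedly many. The proof in \cite{BK} singles out the longest and the second longest excursion, builds exceptional sets with a separate threshold and time horizon on each level set of $R$, and uses a bijection with a subset of the base for the lower bound. None of these constructions is needed here; see also Remark~\ref{r:compare}.

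\smallskip\noindent
\textit{Ideas taken from earlier work.} The conditional estimate \eqref{eq:cell} is, in substance, the one in the proof of \cite[Proposition 7]{BK}, and goes back to \cite[Lemma 16]{SV} and \cite[Lemma 5.1]{CZ08}. We prove it directly from the definition of the $\Z$ function. The upper bound rests on the familiar fact that a large sum of few terms has one very large term or two fairly large ones; compare \cite{CZ08,BK} and \cite[Lemma 3.1]{MPT}. The first alternative is handled as in \cite{BK} and \cite[Proposition A.1]{BM}. Controlling repeated exceedances by counting pairs is standard in extreme value theory, where it underlies Leadbetter's condition $D'$ \cite{Lead}; a recent pair estimate for billiards is \cite[Lemma 19]{LPZ}. Our contribution is the reduction of the whole theorem to repeated visits to windows.

\smallskip\noindent
\textit{Exact asymptotics.} If the tail of $R$ is regularly varying, the proof shows that the ratio of the tails of $h$ and $R$ converges, and identifies the limit. Combined with \cite{BMT}, it also sharpens the two-sided correlation bounds of \cite{BK} to an asymptotic formula of the kind found by Sarig \cite{Sa} and Gou\"ezel \cite{Gou}. Vaienti and Zhang \cite{VZ} state such a formula under different hypotheses, one of which bounds the measure of the orbits that make few returns to $\M$.

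\smallskip
Section~\ref{conditions} recalls the conditions. Section~\ref{results} contains the theorem and its complete proof. The exact asymptotics are derived in Section~\ref{corollaries} and specialized in Section~\ref{examples}.

We write $f(x)\ll g(x)$, or $g(x)\gg f(x)$, when $|f(x)|\le Cg(x)$ for some constant $C$ and all large $x$. The notation $f\asymp g$ stands for $f\ll g\ll f$, and $f\sim g$ for $f/g\to1$. Finally, $s^+=\max\{s,0\}$.

\section{Conditions}\label{conditions}

The setting is that of \cite[Section 2]{BK}. We spell out everything that the proof uses.

\heading{(C1) Chernov-Markarian-Zhang structure}

The probability preserving system $(M,T,\mu_M)$ has a two-sided Chernov-Markarian-Zhang structure, in the sense of \cite{BMT,BK}, whose inner tower has exponential tails. This provides the following objects.

There is a set $\M\subset M$ of positive measure with integrable first return time $R:\M\to\N^+$. The first return map $\T=T^R$ preserves the normalized restriction $\mu_{\M}$ of $\mu_M$. There are a set $\dnull\subset\M$, a probability measure $\mu_{\dnull}$ on it, and a return time $\sigma:\dnull\to\N^+$ for $\T$, with
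\begin{equation}\label{eq:exp}
    \mu_{\dnull}(\sigma>n)\ll\rho^n\qquad\text{for some }\rho\in(0,1).
\end{equation}
Put $\bar\sigma=\int\sigma\,d\mu_{\dnull}$. The inner tower and its measure are
\[
    \dhat=\{(y,j): y\in\dnull,\ 0\le j<\sigma(y)\},\qquad
    \mu_{\dhat}=\bar\sigma^{-1}\,\mu_{\dnull}\times\text{counting},
\]
and the projection $\pi(y,j)=\T^jy$ carries $\mu_{\dhat}$ to $\mu_{\M}$. The tower that models $T$ has the same base, and its return time is
\begin{equation}\label{eq:h}
    h(y)=\sum_{j=0}^{\sigma(y)-1}R(\T^jy).
\end{equation}
The other parts of (C1) in \cite{BK} (invertibility, mixing, the Gibbs-Markov property and the distance inequalities) are not used in Section~\ref{results}. As in \cite{BK}, we write $R_k=\{R=k+1\}$.

\heading{(C2) Standard curves}

A class $\U$ of curves in $\M$, the standard curves, is given, and $\T$ maps each of them onto a countable union of standard curves. We write $m_\gamma$ for arclength on $\gamma$ and $|\gamma|$ for the length of $\gamma$.

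\heading{Standard pairs and families}

A standard pair is a curve $\gamma\in\U$ with a probability measure $\mu_\gamma$ that is uniformly equivalent to normalized arclength:\footnote{The uniformity belongs to the usual notion of a standard pair \cite[Section 7.4]{CM}. In \cite{BK} the definition mentions only absolute continuity, and the uniform equivalence is stated and used in the proof of Proposition 7 there.}
\begin{equation}\label{eq:density}
    K^{-1}\le|\gamma|\,\frac{d\mu_\gamma}{dm_\gamma}\le K,
\end{equation}
with one constant $K$ for all pairs. A standard family $\G$ consists of standard pairs $(\gamma_i,\mu_i)$, $i\in I$, and a probability measure $\nu_{\G}$ on $I$. It carries the measure $\mu_{\G}=\int\mu_i\,d\nu_{\G}(i)$. It is assumed that the image $\T_*\G$ is a standard family, carrying $\T_*\mu_{\G}$.

\heading{(C3) Foliation of $R_k$}

If $\mu_{\M}(R_k)>0$, the normalized restriction of $\mu_{\M}$ to $R_k$ is carried by a standard family $\G_0^{(k)}$. We put $\G_m^{(k)}=\T_*^m\G_0^{(k)}$.

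\heading{(C4) Bound on unstable widths}

For some $t>1$ we have $m_\gamma(\gamma\cap R_k)\ll k^{-t}$, uniformly in $\gamma\in\U$.

\heading{$\Z$ function}

Let $\partial_\varepsilon\gamma$ be the set of points of $\gamma$ whose distance along $\gamma$ to the nearer endpoint lies in $(0,\varepsilon)$. Then
\[
    \Z(\G)=\sup_{\varepsilon>0}\ \varepsilon^{-1}\mu_{\G}\Big(\bigcup_{i\in I}\partial_\varepsilon\gamma_i\Big).
\]

\heading{(C5) Growth Lemma}

For some $p\in(1,t]$ we have $\Z(\G_m^{(k)})\ll k^{t-p}$, uniformly in $m\ge1$.

\section{The main result}\label{results}

\subsection{Necessary definitions}

\begin{definition}
Extend $r:\N^+\to\mathbb{R}^+$ to real $x\ge1$ by $r(x)=r(\lfloor x\rfloor)$. We call $r$ regularly varying with index $-\alpha\in\mathbb{R}$ if, for every $\lambda>0$,
\begin{equation}\label{eq:rv}
    r(\lambda x)\sim\lambda^{-\alpha}r(x)\qquad\text{as }x\to\infty.
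\end{equation}
\end{definition}

\begin{definition}
The tail sets of the two return times are
\[
    H_n=\{z\in\dhat: R(\pi z)>n\},\qquad A_n=\{y\in\dnull: h(y)>n\}.
\]
For real $x>0$ let $u(x)=\mu_{\M}(R>x)$. Thus $u$ is non-increasing, $u(x)=u(\lfloor x\rfloor)$, and $u(n)=\mu_{\dhat}(H_n)$.
\end{definition}

\subsection{Statement of the main result}

\begin{theorem}[{\cite[Theorem 5]{BK}}]\label{main}
Assume (C1)--(C5). Let $r:\N^+\to\mathbb{R}^+$ be regularly varying and let $a>0$.
\begin{itemize}
    \item[(a)] If $\mu_{\dhat}(H_n)\ll r(n)$, then $\mu_{\dnull}(A_n)\ll r(n)$.
    \item[(b)] If $\mu_{\dhat}(H_n)\gg n^{-a}$, then $\mu_{\dnull}(A_n)\gg\mu_{\dhat}(H_n)$.
    \item[(c)] If $\mu_{\dhat}(H_n)\asymp r(n)$, then $\mu_{\dnull}(A_n)\asymp r(n)$.
\end{itemize}
\end{theorem}

Note that no regularity of the tail is assumed in (b).

\subsection{A property of regularly varying functions}

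Apart from \eqref{eq:rv}, we need one textbook fact \cite[Proposition 1.3.6]{BGT}: a regularly varying function with index $-\alpha$ satisfies
\begin{equation}\label{eq:index}
    r(x)=x^{-\alpha+o(1)}\qquad\text{as }x\to\infty.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

We call the $\sigma(y)$ terms of the sum \eqref{eq:h} the excursions of $y$. For a measurable set $B\subset\M$, let
\[
    N_B(y)=\#\{0\le j<\sigma(y):\T^jy\in B\}
\]
count the visits of the column above $y$ to $B$. The relation $\pi_*\mu_{\dhat}=\mu_{\M}$ says exactly that
\begin{equation}\label{eq:mean}
    \int N_B\,d\mu_{\dnull}=\bar\sigma\,\mu_{\M}(B).
\end{equation}
Define the window $W_x$, and the mean number $e(x)$ of repeated visits to it, by
\[
    \delta=\frac{p-1}{t-p+2}>0,\qquad
    W_x=\{x<R\le x^{1+\delta}\},\qquad
    e(x)=\int(N_{W_x}-1)^+\,d\mu_{\dnull}.
\]

\begin{proposition}\label{prop}
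Assume (C1)--(C5). For every $c>0$,
\[
    e(x)\ll x^{-\delta}u(x)+x^{-c}.
\]
\end{proposition}

We first show how this gives the upper bound.

\begin{proof}[Proof of part (a)]
Fix any $\lambda\in(0,1)$. Put $x=n/\log^2n$, with $n$ so large that $x^{1+\delta}\ge n$. We claim that
\[
    \one_{A_n}\le N_{\{R>\lambda n\}}+(N_{W_x}-1)^++\one_{\{\sigma>(1-\lambda)\log^2n\}}.
\]
The right side is a non-negative integer, so suppose that it vanishes at $y$. Then no excursion of $y$ exceeds $\lambda n$. Those that exceed $x$ are therefore counted by $N_{W_x}$, and there is at most one of them. Hence $h(y)\le\lambda n+\sigma(y)x\le n$, which proves the claim.

Integrate, using \eqref{eq:mean} for the first term. Let $-\alpha$ be the index of $r$. Since $u\ll r$ and $x=n^{1+o(1)}$, Proposition~\ref{prop} with $c>\alpha+\delta$ and \eqref{eq:index} give $e(x)\le n^{-\alpha-\delta+o(1)}=o(r(n))$. By \eqref{eq:exp}, the integral of the last term decays faster than any power of $n$. Thus
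\begin{equation}\label{eq:upper}
    \mu_{\dnull}(A_n)\le\bar\sigma\,u(\lambda n)+o(r(n)),
\end{equation}
and $u(\lambda n)\ll r(\lambda n)\ll r(n)$ by \eqref{eq:rv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $x$ be large. Summing (C4) over $k>x-1$, we see that $\{R>x\}$ meets each standard curve $\gamma$ in a set of length at most $\varepsilon=Cx^{1-t}$, with $C$ independent of $\gamma$ and $x$. This set is no longer than $\partial_\varepsilon\gamma$, which has length $\min\{2\varepsilon,|\gamma|\}$. By \eqref{eq:density}, every standard pair therefore satisfies $\mu_\gamma(R>x)\le K^2\mu_\gamma(\partial_\varepsilon\gamma)$. Averaging over $\G_m^{(k)}$ and using (C5), we get, uniformly in $m\ge1$,
\begin{equation}\label{eq:cell}
    \mu_{\M}\big(R\circ\T^m>x\bigm|R_k\big)\le K^2\varepsilon\,\Z(\G_m^{(k)})\ll x^{1-t}k^{t-p}.
\end{equation}
The window $W_x$ is a union of sets $R_k$ with $x-1<k\le x^{1+\delta}$. For these $k$ the right side is at most $x^{1-t+(1+\delta)(t-p)}=x^{-2\delta}$. Consequently
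\begin{equation}\label{eq:pair}
    \sup_{m\ge1}\,\mu_{\M}(W_x\cap\T^{-m}W_x)\ll x^{-2\delta}u(x).
\end{equation}

In a column of height at most $x^\delta$, each visit to $W_x$ except the last is followed by another within $x^\delta$ steps. In any column there are at most $\sigma$ visits. So
\[
    (N_{W_x}-1)^+\le\sum_{1\le m\le x^\delta}N_{W_x\cap\T^{-m}W_x}+\sigma\one_{\{\sigma>x^\delta\}}.
\]
By \eqref{eq:mean} and \eqref{eq:pair}, the integral of the sum is $\ll x^{-\delta}u(x)$. The last term is at most $x^{-c}\sigma^{1+c/\delta}$, and all moments of $\sigma$ are finite by \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $x\ge n$. A column that visits $W_x$ has $h>n$, so
\[
    N_{W_x}\le\one_{A_n}+(N_{W_x}-1)^+.
\]
Integrating with \eqref{eq:mean},
\begin{equation}\label{eq:lower}
    \bar\sigma\big(u(x)-u(x^{1+\delta})\big)\le\mu_{\dnull}(A_n)+e(x).
\end{equation}
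Fix $J\in\N^+$ with $(1+\delta)^J>a$, and put $x_j=n^{(1+\delta)^j}$. The sum of \eqref{eq:lower} over $x=x_0,\dots,x_{J-1}$ telescopes:
\[
    \bar\sigma\,u(n)\le J\mu_{\dnull}(A_n)+\bar\sigma\,u(x_J)+\sum_{j=0}^{J-1}e(x_j).
\]
As $R$ is integrable, Markov's inequality gives $u(x_J)\ll1/x_J=o(n^{-a})$. As $x_j\ge n$, Proposition~\ref{prop} gives $e(x_j)\ll n^{-\delta}u(n)+n^{-a-1}$. By the hypothesis $u(n)\gg n^{-a}$, all these terms are $o(u(n))$. Hence $\mu_{\dnull}(A_n)\ge(\bar\sigma/J-o(1))\,u(n)$.
\end{proof}

\begin{proof}[Proof of part (c)]
By \eqref{eq:index}, $u(n)\gg n^{-a}$ once $a$ is large enough, so both (a) and (b) apply.
\end{proof}

\begin{remark}\label{r:compare}
Proposition 7 of \cite{BK} says that an excursion of length $k$ is rarely followed, within $b\log k$ returns, by one longer than $k^q$, where $q<1$. For $k>n^{1/q}$ this does not exclude a further visit to $H_n$. So that proposition does not by itself give the injectivity of the projection to the base that is used in \cite{BK} for part (b). The sum over $J$ windows above covers these very long excursions.
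\end{remark}

\begin{remark}
Conditions (C2)--(C5) entered only through \eqref{eq:pair}. Theorem~\ref{main} therefore holds for every Chernov-Markarian-Zhang structure, one-sided or two-sided, that satisfies \eqref{eq:exp} and, for some $\delta>0$, \eqref{eq:pair}.
\end{remark}

\section{Corollaries and applications}\label{corollaries}

The applications in \cite[Section 4]{BK} use (C2)--(C5) only through Theorem~\ref{main}, and we do not repeat them. Here we record what is gained from the constant $\bar\sigma$ in \eqref{eq:upper} and \eqref{eq:lower}.

\subsection{Exact asymptotics of the return time tails}

\begin{theorem}\label{exact}
Assume (C1)--(C5), and let $u(n)\asymp r(n)$ with $r$ regularly varying of index $-\alpha$.
\begin{itemize}
    \item[(a)] If $u$ itself is regularly varying, then $\mu_{\dnull}(A_n)\sim\bar\sigma\,u(n)$.
    \item[(b)] If $\alpha>1$, then $\sum_{k>n}\mu_{\dnull}(A_k)\sim\bar\sigma\sum_{k>n}u(k)$.
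\end{itemize}
\end{theorem}

\begin{proof}
Since $u(n)\ll1/n$, we have $\alpha\ge1$. By \eqref{eq:index} and Proposition~\ref{prop}, both $u(n^{1+\delta})$ and $e(n)$ are $o(u(n))$. So \eqref{eq:lower} with $x=n$ and \eqref{eq:upper} show that, for each $\lambda\in(0,1)$,
\begin{equation}\label{eq:both}
    \bar\sigma\,u(n)-o(u(n))\le\mu_{\dnull}(A_n)\le\bar\sigma\,u(\lambda n)+o(u(n)).
\end{equation}
In case (a) we have $u(\lambda n)\sim\lambda^{-\alpha}u(n)$, and it remains to let $\lambda\to1$.

For (b), put $S(n)=\sum_{k>n}u(k)=\int_{n+1}^\infty u(s)\,ds$. By monotonicity and \eqref{eq:rv}, $S(n)\ge nu(2n)\gg nu(n/2)$. For $1/2\le\lambda<1$,
\[
    \sum_{k>n}u(\lambda k)\le\frac1\lambda\int_{\lambda n}^\infty u(s)\,ds
    \le\frac1\lambda\Big(S(n)+(n+1-\lambda n)\,u(n/2)\Big).
\]
The right side is at most $\lambda^{-1}\big(1+C(1-\lambda)+o(1)\big)S(n)$, with $C$ independent of $\lambda$. Now sum \eqref{eq:both} over $k>n$, divide by $S(n)$, and let first $n\to\infty$ and then $\lambda\to1$.
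\end{proof}

\subsection{Exact asymptotics of correlations}

For bounded measurable $f,g:M\to\mathbb{R}$ put
\[
    C_T(f,g,n)=\int f\cdot(g\circ T^n)\,d\mu_M-\int f\,d\mu_M\int g\,d\mu_M.
\]
Let $d$ and $s$ be the metric and the separation time on $\dnull$ that come with the two-sided structure, and fix $\vartheta\in(0,1)$. Following \cite{BMT}, let $\mathcal{H}(\M)$ consist of the bounded $f$ supported in $\M$ such that, for some $C$,
\[
    |f(T^\ell y)-f(T^\ell y')|\le C\big(d(y,y')+\vartheta^{s(y,y')}\big),\qquad y,y'\in\dnull,\quad 0\le\ell<h(y).
\]
We quote \cite[Theorem 7.4(a) and Proposition 3.2]{BMT}. If (C1) holds and $\mu_{\dnull}(A_n)\ll n^{-\alpha'}$ with $\alpha'>1$, then for $f,g\in\mathcal{H}(\M)$,
\begin{equation}\label{eq:BMT}
    C_T(f,g,n)=\frac1{\bar h}\sum_{k>n}\mu_{\dnull}(A_k)\int f\,d\mu_M\int g\,d\mu_M+O(n^{-\kappa}\log n),
\end{equation}
where $\bar h=\int h\,d\mu_{\dnull}$ and $\kappa=\min\{\alpha',2\alpha'-2\}$.

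\begin{theorem}\label{correlation}
Assume (C1)--(C5), and let $u(n)\asymp r(n)$ with $r$ regularly varying of index $-\alpha<-1$. If $f,g\in\mathcal{H}(\M)$ have non-zero means, then
\[
    C_T(f,g,n)\sim\mu_M(\M)\sum_{k>n}\mu_{\M}(R>k)\int f\,d\mu_M\int g\,d\mu_M.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{main}(a) and \eqref{eq:index}, we may use \eqref{eq:BMT} with any $\alpha'\in(1,\alpha)$. Take $\alpha'$ so close to $\alpha$ that $\kappa>\alpha-1$. The error term is then negligible compared with $\sum_{k>n}u(k)\ge nu(2n)=n^{1-\alpha+o(1)}$. By \eqref{eq:h}, \eqref{eq:mean} and Kac's formula, $\bar h=\bar\sigma\int R\,d\mu_{\M}=\bar\sigma/\mu_M(\M)$. The claim now follows from Theorem~\ref{exact}(b).
\end{proof}

\section{Examples}\label{examples}

In \cite[Section 5]{BK}, conditions (C1)--(C5) and the estimate $u(n)\asymp n^{-\alpha}$ are checked for the following systems. We refer there for the precise assumptions and for the choice of $\M$.
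\begin{itemize}
    \item Wojtkowski's two falling balls, with $\alpha=3$.
    \item Bunimovich flowers, with $\alpha=3$.
    \item Dispersing billiards with two opposite flat points of order $\beta>2$, with $\alpha=2\beta/(\beta-2)$.
\end{itemize}
For each of them Theorem~\ref{main} recovers $\mu_{\dnull}(A_n)\asymp n^{-\alpha}$. For $f,g\in\mathcal{H}(\M)$ with non-zero means, Theorem~\ref{correlation} refines the estimate $|C_T(f,g,n)|\asymp n^{1-\alpha}$ of \cite{BK} to an asymptotic equality whose right side does not involve the tower.

\end{document}
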